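\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\Pgr}{P_{\mathrm{gr}}}
\newcommand{\Ploc}{P_{\mathrm{loc}}}

\title{The largest Jordan type allowed by a Hilbert function\footnote{\textbf{Keywords}: Artinian algebra, Hilbert function, Jordan type, Lefschetz property, O-sequence. \textbf{2020 Mathematics Subject Classification}: Primary: 13E10; Secondary: 13A30, 13D40.}}
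\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Iarrobino, Macias Marques and McDaniel bounds the Jordan type of a nilpotent element of a local Artinian algebra by the conjugate $H^\vee$ of its Hilbert function $H$. For standard graded algebras we find the best possible bound, for every $H$ and over every field. It is an explicit partition $\Pgr(H)$ that dominates the Jordan type of each element of the maximal ideal, homogeneous or not, and it is attained in a monomial algebra. The result extends to graded modules.

For local algebras we give an explicit bound $\Ploc(H)$, which is strictly smaller than $H^\vee$ for every $H$ for which $H^\vee$ is not attained. We show that an element has Jordan type $H^\vee$ exactly when its linear part is strong Lefschetz for the associated graded algebra. The bound $\Ploc(H)$ is attained in socle degree at most three. In each higher socle degree we exhibit a Hilbert function whose local algebras have no largest Jordan type, so the graded theorem has no full local analogue.
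\end{abstract}

\tableofcontents

\section{Introduction.}

Let $\A$ be a local Artinian algebra with maximal ideal $\m$ and Hilbert function $H=(h_0,\ldots,h_j)$. The Jordan type $P_\ell$ of $\ell\in\m$ records the sizes of the Jordan blocks of multiplication by $\ell$. A.~Iarrobino, P.~Macias Marques and C.~McDaniel proved that
\begin{equation}\label{IMMeq}
P_\ell\le H^\vee
\end{equation}
in the dominance order \cite[Theorem 2.5]{IMM}. For a linear form in a graded algebra they replaced $H^\vee$ by the contiguous partition $P_c(H)$, which is smaller when $H$ is not unimodal \cite[Theorem 2.20]{IMM}. To our knowledge these have remained the best general bounds; see the survey \cite{AIM} and the problem list \cite[\S 5]{JM}.

These bounds need not be attained. T.~Harima, J.~Migliore, U.~Nagel and J.~Watanabe showed that $H$ belongs to a standard graded algebra with the weak, or the strong, Lefschetz property exactly when the positive part $(\Delta H)^+$ of its first difference is an O-sequence \cite[Proposition 3.5, Corollary 4.6]{HMNW}. Their theorem gives the largest Jordan type for these $H$, and leaves it undetermined for the others.

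Our first aim is to settle the graded problem for all $H$. In Theorem~\ref{rankthm} we compute the largest possible rank of each map $\ell^{b-a}\colon A_a\to A_b$, for $\ell$ a linear form in a standard graded algebra of Hilbert function $H$. We also construct one monomial algebra in which all these maxima occur together. Its Jordan type $\Pgr(H)$ bounds the Jordan types of non-homogeneous elements as well (Theorem~\ref{gradedthm}). Both theorems hold for graded modules. They run opposite to M.~Green's restriction theorem \cite{Gr}, which bounds the rank of a general linear form from below.

Our second aim is to improve \eqref{IMMeq} for local algebras and their modules. In Theorem~\ref{localthm} we prove
\[
P_\ell\le \Ploc(H)\le H^\vee
\]
for an explicit partition $\Ploc(H)$. For algebras the second inequality is strict unless $(\Delta H)^+$ is an O-sequence, in which case no improvement is possible (Corollary~\ref{whencor}). We also determine when equality holds in \eqref{IMMeq} (Theorem~\ref{equalthm}). This was known for standard graded algebras with unimodal Hilbert function \cite[Proposition 2.14]{IMM}, and unimodality was expected to be a necessary hypothesis \cite[\S 2.1]{MCIM}. We need neither the grading nor unimodality.

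Finally we ask whether the local algebras of Hilbert function $H$ always have a largest Jordan type. They do in socle degree $j\le 3$, where it is $\Ploc(H)$ (Theorem~\ref{threethm}). For every $j\ge4$ there is a counterexample (Theorem~\ref{nomaxthm}). For $j\ge 4$ we do not determine the least upper bound of the local Jordan types, and it can be smaller than $\Ploc(H)$ (Example~\ref{notsharpex}).

\subsubsection*{Detailed Overview.}
Section~\ref{gradedsec} treats the graded case. We define the extremal ranks in \S\ref{ranksec}. In \S\ref{chainsec} we pass to monomials, as A.~Conca and A.~Wiebe did \cite{Co,Wi}, and then compress, in the manner of G.~Clements and B.~Lindstr\"om \cite{CL}. In \S\ref{extremalsec} we solve the resulting combinatorial problem. In \S\ref{genericsec} we show that the generic Jordan type equals the generic linear one. This answers \cite[Questions 1.1, 2.56]{IMM} for standard graded algebras, although the principle behind it is due to E.~Friedlander, J.~Pevtsova and A.~Suslin \cite{FPS}.

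Section~\ref{localsec} treats the local case: the bound in \S\ref{intervalsec}, equality in \S\ref{equalsec}, and the existence of a largest Jordan type in \S\ref{maxsec}. Open problems are in \S\ref{problemsec}.

\subsection{Notation.}
The field $\kk$ is arbitrary. A local algebra $(\A,\m)$ is a finite-dimensional commutative local $\kk$-algebra with residue field $\kk$. Its Hilbert function is that of $\A^*=\bigoplus\m^i/\m^{i+1}$. For $\ell\in\m$ we write $\ell^*$ for its class in $\m/\m^2$, which may be zero. An \emph{O-sequence} is the Hilbert function of a standard graded algebra. For $H=(h_0,\ldots,h_j)$ we put $h_{-1}=0$, and $(\Delta H)^+$ has entries $\max\{h_b-h_{b-1},0\}$. Exponents in a partition or a sequence denote repetition.

For a partition $P=(p_1,p_2,\ldots)$ let $\rho_k(P)=\sum_i\max\{p_i-k,0\}$. The parts of the conjugate $P^\vee$ are the differences $\rho_{k-1}(P)-\rho_k(P)$. For partitions of the same integer, $P\le P'$ in the dominance order if and only if $\rho_k(P)\le\rho_k(P')$ for all $k$. The Jordan type of $\ell$ on a finite module $M$ satisfies $\rho_k(P_{\ell,M})=\dim\ell^kM$.

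The parts of $H^\vee$ are the sizes of the rows of the bar graph of $H$, and those of $P_c(H)$ are the sizes of the unbroken pieces of these rows. So $P_c(H)\le H^\vee$, with equality for unimodal $H$. For $0\le k\le j$,
\begin{equation}\label{oldeq}
\begin{aligned}
\rho_k(H^\vee)&=\text{the sum of the $j+1-k$ smallest entries of $H$},\\
\rho_k(P_c(H))&=\textstyle\sum_{a=0}^{j-k}\min\{h_a,\ldots,h_{a+k}\}.
\end{aligned}
\end{equation}

Let $M=M_0\oplus\cdots\oplus M_j$ be graded and let $\ell$ be a linear form. The \emph{rank function} of the pair is
\[
r_{\ell,M}(a,b)=\dim\ell^{b-a}M_a\qquad(0\le a\le b\le j).
\]
Decompose $M$ into homogeneous Jordan strings \cite[Lemma 2.2]{IMM}. Then $r_{\ell,M}(a,b)$ counts the strings whose interval of degrees contains $[a,b]$, so the rank function is equivalent to the Jordan degree type of \cite{IMM}. The form $\ell$ is \emph{strong Lefschetz} if $r_{\ell,M}(a,b)=\min\{\dim M_a,\dim M_b\}$ for all $a\le b$.

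\section{The sharp bound for graded algebras and modules.}\label{gradedsec}

Let $R=\kk[x_1,\ldots,x_n]$ be standard graded, with $n\ge1$, and put $x=x_n$. Fix a free $R$-module $F$ with a finite homogeneous basis $e_1,e_2,\ldots$ in non-negative degrees. In this section $H=(h_0,\ldots,h_j)$ is the Hilbert function of some graded quotient of $F$ of finite length. The case of algebras is $F=R$.

\subsection{The rank function of a Hilbert function.}\label{ranksec}

A \emph{monomial} of $F$ is a product $\mu e_t$, with $\mu$ a monomial of $R$. An \emph{order ideal} is a set of monomials closed under taking divisors. Let $\Lambda$ be the set of monomials of $F$ not divisible by $x$, and let $\Lambda_d$ and $\Lambda_{\le d}$ consist of those of degree $d$ and of degree at most $d$. For $U\subseteq\Lambda_d$, the \emph{shadow} $\partial U\subseteq\Lambda_{d-1}$ is the set of divisors of degree $d-1$ of elements of $U$.

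We use F.H.S.~Macaulay's theorem \cite{Mac}, extended to free modules by H.~Hulett and K.~Pardue \cite{Hu,Pa}, in the following form. Each $\Lambda_d$ has a total order, the increasing lexicographic order, whose initial segments $\Lambda_d[c]$ of size $c$ satisfy
\[
\partial\bigl(\Lambda_d[\,|U|\,]\bigr)\subseteq\Lambda_{d-1}[\,|\partial U|\,]\qquad\text{for all } d\ge 1,\ U\subseteq\Lambda_d .
\]
Put $\partial_d(c)=|\partial\Lambda_d[c]|$ for $0\le c\le|\Lambda_d|$. Then $\partial_d$ is non-decreasing, and
\begin{equation}\label{Maceq}
\partial\Lambda_d[c]=\Lambda_{d-1}[\partial_d(c)],\qquad |\partial U|\ge\partial_d(|U|).
\end{equation}
When $F=R$ the function $\partial_d$ does not depend on $n$. We have $\partial_d(0)=0$, and if $c=\binom{c_d}{d}+\cdots+\binom{c_i}{i}$ with $c_d>\cdots>c_i\ge i\ge1$, then
\[
\partial_d(c)=\binom{c_d-1}{d-1}+\cdots+\binom{c_i-1}{i-1}.
\]
With this formula, a sequence $(1,g_1,g_2,\ldots)$ of non-negative integers is an O-sequence if and only if $\partial_d(g_d)\le g_{d-1}$ for all $d\ge 2$.

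\begin{definition}[Rank function of $H$]\label{rHdef}
Set $\beta_{j+1}=0$ and, for $b=j,\ldots,0$,
\[
\beta_b=\max\{h_b-h_{b-1},\ \partial_{b+1}(\beta_{b+1})\}.
\]
Set $\beta_{c,c}=\beta_c$ and $\beta_{c,i-1}=\partial_i(\beta_{c,i})$ for $1\le i\le c$. For $0\le a\le b\le j$ define
\begin{equation}\label{rHeq}
r_H(a,b)=\min_{a\le c\le b}\Bigl(h_c-\sum_{i=a+1}^{c}\beta_{c,i}\Bigr).
\end{equation}
\end{definition}

These numbers are defined, because a quotient $M$ of $F$ with Hilbert function $H$ gives $h_b-h_{b-1}\le\dim(M/xM)_b\le|\Lambda_b|$. For $F=R$ they depend only on $H$, and $\beta$ is the smallest O-sequence that is termwise at least the first difference of $H$. For modules they also depend on $F$, which we omit from the notation.

\subsection{Reduction to chains of order ideals.}\label{chainsec}

\begin{definition}[$H$-chain]
An \emph{$H$-chain} is a sequence of order ideals $V_b\subseteq\Lambda_{\le b}$, $0\le b\le j$, with $|V_b|=h_b$, such that $V_b\cap\Lambda_{\le b-1}\subseteq V_{b-1}$ for $b\ge1$.
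\end{definition}

\begin{lemma}\label{chainlem}
\begin{enumerate}[(i).]
\item For each $H$-chain there is a quotient $M$ of $F$ by a monomial submodule, with Hilbert function $H$, such that $r_{x,M}(a,b)=|V_b\cap\Lambda_{\le a}|$ for all $a\le b$.
\item For each graded quotient $M$ of $F$ with Hilbert function $H$, and each $\ell\in R_1$, there is an $H$-chain such that $r_{\ell,M}(a,b)\le|V_b\cap\Lambda_{\le a}|$ for all $a\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i). Let $O=\{x^{b-\deg u}u\mid 0\le b\le j,\ u\in V_b\}$. If $u\in V_b$, every divisor of $u$ of degree less than $b$ lies in $V_{b-1}$. Hence $O$ is an order ideal, and so is the monomial basis of a quotient $M$ of Hilbert function $H$. The space $x^{b-a}M_a$ has as a basis the degree-$b$ elements of $O$ divisible by $x^{b-a}$. These correspond to the elements of $V_b\cap\Lambda_{\le a}$.

(ii). We may assume $\ell\ne0$ and, after a change of variables, $\ell=x$. List the monomials of each degree by decreasing exponent of $x$, breaking ties first by the index of $e_t$ and then lexicographically. Let $O$ consist of the monomials whose image in $M$ is not a linear combination of the images of earlier ones. Multiplication by a variable respects the listing, so $O$ is an order ideal. The multiples of $x^{b-a}$ come first in degree $b$. Therefore
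\begin{itemize}
\item[$(*)$] for all $a\le b$, the set $O$ has $h_b$ elements of degree $b$, and at least $r_{\ell,M}(a,b)$ of them are divisible by $x^{b-a}$.
\end{itemize}

Among the order ideals in degrees at most $j$ satisfying $(*)$, now choose $O$ so that the sum of the exponents of $x$ is largest. Fix $i<n$. For a monomial $v$ of $F$ divisible by neither $x_i$ nor $x$, let $c_v(d)$ be the number of monomials $x_i^ex^{d-e}v$ in $O$. Put
\[
O'=\{x_i^ex^{d-e}v\mid 0\le e<c_v(d)\},
\]
where $v$ and $d$ vary. Any $c$ monomials of degree $d$ in two variables have at least $\min\{c,d\}$ divisors of degree $d-1$. So $c_v(d-1)\ge\min\{c_v(d),d\}$, and $O'$ is closed under division by $x_i$ and by $x$. If $v'$ divides $v$ then $c_{v'}(d)\ge c_v(d)$, so $O'$ is closed under division by the other variables. Thus $O'$ is an order ideal.

Passing from $O$ to $O'$ preserves degrees and can only raise exponents of $x$. Hence $O'$ satisfies $(*)$, and $O'=O$ by the choice of $O$. It follows that for each $i<n$,
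\begin{equation}\label{stableeq}
w\in O \text{ and } x_i\mid w\quad\Longrightarrow\quad xw/x_i\in O .
\end{equation}

Let $V_b=\{u\in\Lambda_{\le b}\mid x^{b-\deg u}u\in O\}$. This is an order ideal by \eqref{stableeq}. Closure of $O$ under division by $x$ gives $V_b\cap\Lambda_{\le b-1}\subseteq V_{b-1}$. The remaining assertions are $(*)$.
\end{proof}

\subsection{The extremal module.}\label{extremalsec}

In Lemma~\ref{chainlem}(i), the set $V_b$ lists the generators of the strings present in degree $b$. The idea of the next proof is to start as few strings as possible, to keep those that the new strings require, and otherwise to end the most recently started strings first.

\begin{theorem}[Largest rank function]\label{rankthm}
For every graded quotient $M$ of $F$ with Hilbert function $H$, and every $\ell\in R_1$,
\[
r_{\ell,M}(a,b)\le r_H(a,b)\qquad(0\le a\le b\le j).
\]
There is a quotient $M_H$ of $F$ by a monomial submodule, with Hilbert function $H$, such that $r_{x,M_H}=r_H$.
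\end{theorem}

\begin{proof}
\emph{The inequality.} Let $(V_b)$ be any $H$-chain, and put $\gamma_b=|V_b\cap\Lambda_b|$ and $\gamma_{j+1}=0$. The chain condition gives $h_b-\gamma_b\le h_{b-1}$. For $b<j$ it also gives $\partial(V_{b+1}\cap\Lambda_{b+1})\subseteq V_b\cap\Lambda_b$. So $\gamma_b\ge\partial_{b+1}(\gamma_{b+1})$ for all $b\le j$, by \eqref{Maceq}. By descending induction, $\gamma_b\ge\beta_b$. As $V_c$ is an order ideal, repeated use of \eqref{Maceq} yields
\begin{equation}\label{lowereq}
|V_c\cap\Lambda_i|\ge\beta_{c,i}\qquad(0\le i\le c).
\end{equation}
For $a\le c\le b$ we have $V_b\cap\Lambda_{\le a}\subseteq V_c\cap\Lambda_{\le a}$, and by \eqref{lowereq} the latter set has at most $h_c-\sum_{i=a+1}^c\beta_{c,i}$ elements. Thus
\begin{equation}\label{uppereq}
|V_b\cap\Lambda_{\le a}|\le r_H(a,b),
\end{equation}
and Lemma~\ref{chainlem}(ii) gives the first assertion.

\emph{The construction.} Let $L_b=\bigcup_{i=0}^b\Lambda_i[\beta_{b,i}]$, an order ideal by \eqref{Maceq}. An $H$-chain exists by Lemma~\ref{chainlem}(ii), so \eqref{lowereq} shows that $|L_b|\le h_b$. Since $\partial_b(\beta_b)\le\beta_{b-1}$ for $b\ge1$, we have $L_b\cap\Lambda_{\le b-1}\subseteq L_{b-1}$.

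Starting from $V_{-1}=\emptyset$, we build an $H$-chain with $L_b\subseteq V_b$. Given $V_{b-1}$, the order ideal
\[
W_b=V_{b-1}\cup L_b=V_{b-1}\sqcup\Lambda_b[\beta_b]
\]
has $h_{b-1}+\beta_b\ge h_b$ elements. Delete elements of $W_b\setminus L_b$ one at a time, always choosing one of the largest remaining degree, until $h_b$ elements are left in all. This is possible because $|L_b|\le h_b$. Call the result $V_b$. A proper multiple of a deleted element lies outside $L_b$ and has larger degree, so if it was in $W_b$ it was deleted earlier. Hence $V_b$ is an order ideal, and we obtain an $H$-chain.

Fix $a$. We prove equality in \eqref{uppereq} for this chain by induction on $b\ge a$. For $b=a$ both sides are $h_a$. Let $b>a$. If no element of degree at most $a$ was deleted from $W_b$, then
\[
|V_b\cap\Lambda_{\le a}|=|V_{b-1}\cap\Lambda_{\le a}|=r_H(a,b-1)\ge r_H(a,b).
\]
Otherwise all elements of $W_b\setminus L_b$ of degree greater than $a$ were deleted, and
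\[
|V_b\cap\Lambda_{\le a}|=h_b-\sum_{i=a+1}^b\beta_{b,i}\ge r_H(a,b).
\]
So equality holds in \eqref{uppereq}, and Lemma~\ref{chainlem}(i) provides $M_H$.
\end{proof}

\begin{definition}[The partition $\Pgr(H)$]
We let $\Pgr(H)$ be the Jordan type of $x$ on $M_H$. Equivalently,
\[
\rho_k(\Pgr(H))=\sum_{a=0}^{j-k}r_H(a,a+k).
\]
When $F=R$ we write $A_H$ for the algebra $M_H$.
\end{definition}

Comparing \eqref{rHeq} with \eqref{oldeq} gives $\Pgr(H)\le P_c(H)\le H^\vee$.

\subsection{Non-homogeneous elements.}\label{genericsec}

E.~Friedlander, J.~Pevtsova and A.~Suslin showed, through a theorem on commuting nilpotent operators, that the generic Jordan type of a module over an elementary abelian $p$-group does not depend on the choice of generators \cite{FPS}. The next statement is the corresponding fact for local algebras. We give a short proof using generic elements in the sense of D.~Rees, for which see \cite{Wa}.

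\begin{proposition}[Generic Jordan type is linear]\label{genericprop}
Let $M$ be a finite module over a local algebra $\A$ with $\m=(y_1,\ldots,y_n)$. Let $K=\kk(T_1,\ldots,T_n)$ be a field of rational functions, and put $M_K=M\otimes_\kk K$ and $\lambda=\sum T_iy_i$. Then $P_{\ell,M}\le P_{\lambda,M_K}$ for every $\ell\in\m$. If $\kk$ is infinite, equality holds for a general $\kk$-linear combination $\ell$ of the $y_i$.
\end{proposition}

\begin{proof}
Write $\ell=\sum(c_i+z_i)y_i$ with $c_i\in\kk$ and $z_i\in\m$. The $\A$-algebra automorphism $\theta$ of $\A[T]$ given by $T_i\mapsto T_i+z_i$ preserves the nilradical $\m[T]$. It therefore extends to the localization at this prime, which is $\A_K=\A\otimes_\kk K$.

The map $1\otimes\theta$ is a $\theta$-semilinear bijection of $M_K=M\otimes_\A\A_K$. It preserves the lengths of submodules and carries $\lambda^kM_K$ onto $\theta(\lambda)^kM_K$. Length equals $K$-dimension, since $\A_K$ is local with residue field $K$. Thus $\lambda^k$ and $\theta(\lambda)^k$ have the same rank.

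In a $\kk$-basis of $M$, the matrix of $\theta(\lambda)=\sum(T_i+z_i)y_i$ has entries in $\kk[T]$, and it specializes to the matrix of $\ell$ at $T=c$. Rank cannot increase under specialization, which proves the inequality. If $\kk$ is infinite, a general specialization of $\lambda$ preserves the ranks of all its powers.
\end{proof}

\begin{theorem}[Sharp bound in the graded case]\label{gradedthm}
Let $M$ be a graded quotient of $F$ with Hilbert function $H$. Every $\ell\in(x_1,\ldots,x_n)$, homogeneous or not, satisfies
\[
P_{\ell,M}\le\Pgr(H),
\]
with equality for $(\ell,M)=(x,M_H)$. In particular, for every finite O-sequence $H$, the partition $\Pgr(H)$ is the largest Jordan type that occurs in a standard graded $\kk$-algebra of Hilbert function $H$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{genericprop} to $\A=R/(x_1,\ldots,x_n)^{j+1}$ with $y_i=x_i$. Then apply Theorem~\ref{rankthm} over $K$ to the linear form $\lambda$. The function $r_H$ does not depend on the field.
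\end{proof}

\section{Jordan type and Hilbert function in the local case.}\label{localsec}

\subsection{The interval bound.}\label{intervalsec}

A \emph{filtered module} over $(\A,\m)$ is a finite module $M$ with submodules
\[
M=M^0\supseteq M^1\supseteq\cdots\supseteq M^{j+1}=0,\qquad \m M^i\subseteq M^{i+1}.
\]
Its Hilbert function is that of the graded $\A^*$-module $M^*=\bigoplus M^i/M^{i+1}$. The main case is the $\m$-adic filtration $M^i=\m^iM$. The definition also covers both settings of \cite[Theorem 2.5]{IMM}: a submodule of a free module, filtered by order, and a module graded by positive weights.

Let $r$ be the rank function of a linear form on a graded module, viewed as a function on the non-empty integer intervals $[a,b]\subseteq[0,j]$. For $1\le s\le j+1$ put
\begin{equation}\label{sigmaeq}
\sigma_s(r)=\min\{r(I_1)+\cdots+r(I_s)\mid I_1,\ldots,I_s\text{ pairwise disjoint intervals}\},
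\end{equation}
and let $\sigma_0(r)=0$. Enlarging an interval cannot increase $r$, so the minimum is reached by intervals that cover $[0,j]$. The form of the next inequality was suggested by E.~Gansner's work on generic nilpotent matrices supported on an acyclic graph \cite{Ga}.

\begin{proposition}[Interval inequality]\label{intervalprop}
For a filtered module $M$, an element $\ell\in\m$ and $0\le k\le j$,
\[
\dim(\ell^*)^kM^*\ \le\ \dim\ell^kM\ \le\ \sigma_{j+1-k}(r_{\ell^*,M^*}).
\]
\end{proposition}

\begin{proof}
The first inequality holds because $(\ell^*)^kM^*$ lies in the span of the initial forms of elements of $\ell^kM$.

Write $r=r_{\ell^*,M^*}$. For $a\le b$, the image of $U=\ell^{b-a}M^a$ in $M^b/M^{b+1}$ has dimension $r(a,b)$. So $U\cap M^{b+1}$ has codimension $r(a,b)$ in $U$. Multiplying by $\ell^q$, for any $q\ge0$, we get
\[
\dim\ell^{\,q+b-a}M^a\le r(a,b)+\dim\ell^qM^{b+1}.
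\]
Divide $[0,j]$ into $j+1-k$ consecutive intervals $[a_t,b_t]$. Then $\sum_t(b_t-a_t)=k$. Applying the last inequality to each interval in turn gives $\dim\ell^kM\le\sum_tr(a_t,b_t)$.
\end{proof}

To see that these upper bounds come from a partition we use a standard exchange argument for weights with the Monge property; compare \cite{AST}.

\begin{lemma}\label{convexlem}
The differences $\sigma_s(r)-\sigma_{s-1}(r)$, $1\le s\le j+1$, are non-negative and non-decreasing.
\end{lemma}

\begin{proof}
Clearly $\sigma_1\ge0$, and $\sigma_2\ge2\sigma_1$ if $j\ge1$. Counting strings shows that
\begin{equation}\label{Mongeeq}
r(a,b')+r(a',b)\le r(a,b)+r(a',b')\qquad(a\le a'\le b'\le b).
\end{equation}
Let $2\le s\le j$. Describe a division of $[0,j]$ into intervals by their left endpoints, followed by $j+1$. Let $0=u_0<\cdots<u_{s-1}=j+1$ and $0=v_0<\cdots<v_{s+1}=j+1$ realize $\sigma_{s-1}$ and $\sigma_{s+1}$. Let $t$ be the largest index with $u_t\le v_{t+1}$. Then $t\le s-2$ and $u_t\le v_{t+1}<v_{t+2}<u_{t+1}$. The sequences
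\[
(u_0,\ldots,u_t,v_{t+2},\ldots,v_{s+1})\quad\text{and}\quad(v_0,\ldots,v_{t+1},u_{t+1},\ldots,u_{s-1})
\]
each describe a division into $s$ intervals. By \eqref{Mongeeq}, the sum of $r$ over these $2s$ intervals is at most $\sigma_{s-1}+\sigma_{s+1}$. Hence $2\sigma_s\le\sigma_{s-1}+\sigma_{s+1}$.
\end{proof}

\begin{definition}[The partition $\Ploc(H)$]
For $F$ and $H$ as in Section~\ref{gradedsec}, we define $\Ploc(H)$ by
\[
\rho_k(\Ploc(H))=\sigma_{j+1-k}(r_H)\qquad(0\le k\le j+1).
\]
\end{definition}

By Theorem~\ref{rankthm}, $r_H$ is a rank function. Lemma~\ref{convexlem} then shows that $\Ploc(H)$ is a partition of $\sigma_{j+1}(r_H)=\sum h_i$.

\begin{theorem}[Bound in the local case]\label{localthm}
Let $\A$ be a local algebra, and write $\A^*$ as a graded quotient of $R$. Let $M$ be a filtered module with Hilbert function $H$, and write $M^*$ as a graded quotient of $F$; for $M=\A$ with the $\m$-adic filtration take $F=R$. Then every $\ell\in\m$ satisfies
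\[
P_{\ell,M}\le\Ploc(H)\le H^\vee .
\]
\end{theorem}

\begin{proof}
Theorem~\ref{rankthm} gives $r_{\ell^*,M^*}\le r_H$, so the first inequality follows from Proposition~\ref{intervalprop}. For the second, take one-point intervals in \eqref{sigmaeq}, and use $r_H(a,a)=h_a$ and \eqref{oldeq}.
\end{proof}

\begin{example}
For $H=(1,3,3,4)$ we have $\beta=(1,2,1,1)$, $r_H(1,2)=r_H(1,3)=2$ and $r_H(2,3)=3$. For R.~Stanley's sequence $H=(1,13,12,13,1)$, discussed in \cite[Example 3.2]{IMM}, we have $\beta=(1,12,1,1,0)$, $r_H(1,2)=r_H(1,3)=11$ and $r_H(2,3)=12$. The new and old bounds compare as follows.
\[
\begin{array}{c|cc|cc}
H&\Pgr(H)&P_c(H)&\Ploc(H)&H^\vee\\ \hline
(1,3,3,4)&(4,3,2,1^2)&(4,3^2,1)&(4,3,2^2)&(4,3^2,1)\\
(1,13,12,13,1)&(5,3^{10},2,1^3)&(5,3^{11},1^2)&(5,3^{10},2^2,1)&(5,3^{11},2)
\end{array}
\]
\end{example}

\subsection{Strong Lefschetz Jordan type.}\label{equalsec}

An element with $P_\ell=H^\vee$ is said in \cite{IMM} to have \emph{strong Lefschetz Jordan type}. We show that this property depends only on the associated graded algebra and on $\ell^*$.

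\begin{lemma}\label{minlem}
Let $r$ be a rank function with $r(a,a)=h_a$ for all $a$. Suppose that for each $s$, $\sigma_s(r)$ is at least the sum of the $s$ smallest entries of $H$. Then $r(a,b)=\min\{h_a,\ldots,h_b\}$ for all $a\le b$.
\end{lemma}

\begin{proof}
Let $\mu=\min\{h_a,\ldots,h_b\}$. Certainly $r(a,b)\le\mu$. The set $S=\{i\mid h_i<\mu\}$ is disjoint from $[a,b]$. Using $[a,b]$ and the points of $S$ as the intervals in \eqref{sigmaeq}, we obtain
\[
r(a,b)+\sum_{i\in S}h_i\ \ge\ \sigma_{|S|+1}(r)\ \ge\ \mu+\sum_{i\in S}h_i .\qedhere
\]
\end{proof}

For $M=\A$, the ``if'' part of the next theorem is \cite[Corollary 2.46]{IMM}.

\begin{theorem}[The case of equality]\label{equalthm}
Let $M$ be a finite module over a local algebra, with the $\m$-adic filtration and Hilbert function $H$, and let $\ell\in\m$. Then $P_{\ell,M}=H^\vee$ if and only if $\ell^*$ is strong Lefschetz on $M^*$. In that case $H$ is unimodal.
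\end{theorem}

\begin{proof}
Write $r=r_{\ell^*,M^*}$, and suppose $P_{\ell,M}=H^\vee$. By \eqref{oldeq}, Proposition~\ref{intervalprop} and Lemma~\ref{minlem}, we have $r(a,b)=\min\{h_a,\ldots,h_b\}$. If $h_a\ge h_{a+1}$, it follows that $M^*/\ell^*M^*$ vanishes in degree $a+1$. This module is generated in degree zero, so it vanishes in all higher degrees, and $H$ is non-increasing from degree $a$ on. Thus $H$ is unimodal, and $r(a,b)=\min\{h_a,h_b\}$.

Conversely, let $\ell^*$ be strong Lefschetz. Then $h_c\ge r(a,b)=\min\{h_a,h_b\}$ for $a\le c\le b$. So $H$ is unimodal and $P_{\ell^*,M^*}=P_c(H)=H^\vee$. Finally, $P_{\ell^*,M^*}\le P_{\ell,M}\le H^\vee$ by Proposition~\ref{intervalprop} and Theorem~\ref{localthm}.
\end{proof}

We can now say exactly when our bounds for algebras improve on those of \cite{IMM}. Given Theorem~\ref{rankthm}, the equivalence of (i), (ii) and (iii) below amounts to the theorem of \cite{HMNW} quoted in the Introduction.

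\begin{corollary}\label{whencor}
Let $H$ be a finite O-sequence and take $F=R$. The following are equivalent.
\begin{enumerate}[(i).]
\item $(\Delta H)^+$ is an O-sequence.
\item $\Pgr(H)=H^\vee$.
\item $\Pgr(H)=P_c(H)$.
\item $\Ploc(H)=H^\vee$.
\item Some local algebra of Hilbert function $H$ has an element of Jordan type $H^\vee$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii). Here $\beta=(\Delta H)^+$. So there is an index $u$ with $\beta_i=h_i-h_{i-1}$ for $i\le u$, and with $\beta_i=0$ and $h_i\le h_{i-1}$ for $i>u$. Since $\beta_{c,i}\le\beta_i$, the term indexed by $c$ in \eqref{rHeq} is at least $h_a$ when $c\le u$. It equals $h_c\ge h_b$ when $c>u$. Hence $x$ is strong Lefschetz on $A_H$, and Theorem~\ref{equalthm} gives (ii).

(ii)$\Rightarrow$(v)$\Rightarrow$(iv). Use the algebra $A_H$, and then Theorem~\ref{localthm}.

(iv)$\Rightarrow$(iii). Apply Lemma~\ref{minlem} to $r_H$, and use \eqref{oldeq}.

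(iii)$\Rightarrow$(i). For $b\ge1$ we have $r_H(b-1,b)=h_b-\beta_b\le\min\{h_{b-1},h_b\}$. Comparing the values of $\rho_1$ forces equality for every $b$. So $(\Delta H)^+$ is the O-sequence $\beta$.
\end{proof}

\subsection{Existence of a largest Jordan type.}\label{maxsec}

From now on $F=R$, and $H$ is an O-sequence with $h_j\neq0$.

\begin{theorem}[Socle degree at most three]\label{threethm}
If $j\le3$, then $\Ploc(H)$ is the largest Jordan type that occurs in a local $\kk$-algebra of Hilbert function $H$.
\end{theorem}

\begin{proof}
By Theorem~\ref{localthm} it suffices to find a Jordan type at least $\Ploc(H)$. If $j\le2$, then $(\Delta H)^+$ is an O-sequence, because $h_2-h_1\le\binom{h_1}{2}$, and Corollary~\ref{whencor} applies.

Let $j=3$, $A=A_H$ and $r=r_H$. The non-empty order ideal $V_3$ contains $1$, so $x^3\ne0$ in $A$, and $r(0,b)=1$ for all $b$. Put
\[
e=\min\{h_1-r(1,2),\ h_3-r(2,3)\}.
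\]
Choose linearly independent $z_1,\ldots,z_e\in A_1$ with $xz_i=0$. Choose $u_1,\ldots,u_e\in A_3$ linearly independent modulo $xA_2$. As $x^2\neq0$, the forms $x,z_1,\ldots,z_e$ are linearly independent. So there is a symmetric bilinear map $\phi\colon A_1\times A_1\to A_3$ with $\phi(x,z_i)=u_i$.

Define a new product on the vector space $A$ by
\[
f\star g=fg+\phi(f_1,g_1),
\]
where $f_1$ and $g_1$ are the components of degree one. It is commutative with unit $1$. It is associative, since $(f\star g)\star h=fgh$ for $f,g,h\in A_{\ge1}$. The resulting algebra $\A$ is local with maximal ideal $\m=A_{\ge1}$. Triple products in $\m$ are unchanged, and products are unchanged modulo $A_3$. So $\m^3=A_3$, $\m^2=A_{\ge2}$ and $\A^*=A$.

Let $P$ be the Jordan type of $x$ in $\A$. The lower bound in Proposition~\ref{intervalprop} gives
\[
\rho_3(P)\ge r(0,3)\ge\sigma_1(r),\qquad \rho_2(P)\ge1+r(1,3)\ge\sigma_2(r).
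\]
The span of the initial forms of $x\star\A$ contains $xA$ and the elements $u_i=x\star z_i$. Hence
\begin{align*}
\rho_1(P)&\ge1+r(1,2)+r(2,3)+e\\
&=\min\{1+h_1+r(2,3),\ 1+r(1,2)+h_3\}\ \ge\ \sigma_3(r).
\end{align*}
Thus $P\ge\Ploc(H)$.
\end{proof}

In socle degree four a further obstruction appears.

\begin{lemma}\label{obstructionlem}
Let $\A$ be a local algebra of Hilbert function $H$, let $\ell\in\m$, and put $G=\A^*$ and $\gamma_i=\dim(G/\ell^*G)_i$. Then $P_\ell$ has at least $h_1+\gamma_2$ parts. If it has exactly that many, and $h_4>h_3$, then $\ell^*\colon G_2\to G_3$ is not injective.
\end{lemma}

\begin{proof}
The number of parts is
\[
\dim(0:\ell)\ge\dim\m/\ell\m\ge\dim\m/(\ell\m+\m^3)=h_1+\gamma_2 .
\]
Equality forces $\m^3\subseteq\ell\m$, and hence $\m^4\subseteq\ell\m^2$. Suppose in addition that $\ell^*$ is injective on $G_2$. Then every $f\in\m^2$ with $\ell f\in\m^4$ lies in $\m^3$. So $\m^4=\ell\m^3$, and $h_4\le h_3$.
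\end{proof}

The algebra $\B$ in the next proof is modelled on the classical curve singularities with decreasing Hilbert function, such as F.~Orecchia's \cite{Or}.

\begin{theorem}[No largest local Jordan type]\label{nomaxthm}
Let $j\ge4$ and $H=(1,8,7,10,11^{\,j-3})$. Over every field, the set of Jordan types that occur in local algebras of Hilbert function $H$ has no largest element.
\end{theorem}

\begin{proof}
We exhibit two Jordan types, and then show that none dominates both.

\emph{A Jordan type with eleven parts.} Let
\[
Q=\kk[X,Y]/(X^5,X^3Y,X^2Y^2,XY^3,Y^4),\qquad V=\langle1,X,Y\rangle\subset Q .
\]
Then $\dim Q=11$. The span $V^i$ of the $i$-fold products from $V$ has dimension $3,6,10$ for $i=1,2,3$, and is $Q$ for $i\ge4$. Consider the local subalgebra
\[
\B=\kk\oplus Vt\oplus Qt^2\oplus\cdots\oplus Qt^j\ \subset\ Q[t]/(t^{j+1}).
\]
For $1\le i\le j$, the $i$-th power of its maximal ideal is $V^it^i\oplus Qt^{i+1}\oplus\cdots\oplus Qt^j$. So its Hilbert function has the value $\dim V^i+11-\dim V^{i+1}$ for $1\le i<j$, and the value $11$ for $i=j$. This is $H$. The kernel of multiplication by $t$ is $Qt^j$, so $P_{t,\B}$ has eleven parts.

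\emph{A Jordan type with $\rho_{j-1}=5$.} Here $\beta=(1,7,3,3,1,0,\ldots,0)$, with $\beta_{3,2}=3$ and $\beta_{4,3}=\beta_{4,2}=1$. Formula \eqref{rHeq} gives
\[
r_H(1,j)=\min\{8,\ 7-3,\ 10-6,\ 11-3\}=4 .
\]
Also $r_H(0,j-1)=1$, since $1\in V_{j-1}$. So $\rho_{j-1}(\Pgr(H))=5$.

\emph{No Jordan type dominates both.} Suppose that $\A$ has Hilbert function $H$, that $P_\ell$ has at most eleven parts, and that $\dim\ell^{j-1}\A\ge5$. These conditions persist when we extend $\kk$ to an infinite field and replace $\ell$ by a general element of $\m$. So we may also assume, in the notation of Lemma~\ref{obstructionlem}, that $\ell^*\colon G_2\to G_3$ has the largest rank among linear forms.

We have $\gamma_3\ge10-7=3$, so $\gamma_2\ge\partial_3(3)=3$. By Lemma~\ref{obstructionlem}, $\gamma_2=3$, and there is a non-zero $w\in G_2$ with $\ell^*w=0$. In particular $\gamma_3\ge4$.

We claim that $yw\in\ell^*G_2$ for every $y\in G_1$. Choose $w_i\in G_2$ such that the $\ell^*w_i$ form a basis of $\ell^*G_2$. If $yw\notin\ell^*G_2$, the vectors $(\ell^*+cy)w_i$ and $yw$ are linearly independent for $c=0$, and hence for some $c\ne0$ in $\kk$. Since $yw=c^{-1}(\ell^*+cy)w$, the form $\ell^*+cy$ then has larger rank on $G_2$ than $\ell^*$. This contradiction proves the claim.

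By the claim, $G/(\ell^*,w)$ has dimension $\gamma_3\ge4$ in degree three. By Macaulay's theorem its dimension in degree two is at least $\partial_3(4)=3=\gamma_2$. Therefore $w\in\ell^*G_1$. This space has dimension $7-3=4$, and $\ell^*w=0$, so
\[
r_{\ell^*,G}(1,j)\le r_{\ell^*,G}(1,3)\le3 .
\]
Proposition~\ref{intervalprop}, with the intervals $[0,0]$ and $[1,j]$, now gives $\dim\ell^{j-1}\A\le1+3=4$, a contradiction.
\end{proof}

For $j=4$ the two Jordan types in this proof are $(5,4^2,3^8)$ and $(5,4^3,3^3,2^3,1^5)$.

\subsection{Problems.}\label{problemsec}

The local Jordan types for a given $H$ have a least upper bound in the dominance order. Its $\rho_k$ is the maximum of $\dim\ell^k\A$ over all pairs $(\A,\ell)$. By Corollary~\ref{whencor} and Theorem~\ref{threethm}, this least upper bound is $\Ploc(H)$ when $(\Delta H)^+$ is an O-sequence or $j\le3$. It can be smaller in other cases.

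\begin{example}\label{notsharpex}
For $H=(1,4,3,4,5)$ we have $\beta=(1,3,1,1,1)$, and the number of parts of $\Ploc(H)$ is $\max_b(h_{b-1}+\beta_b)=5$. Suppose that some $P_\ell$ had five parts. Lemma~\ref{obstructionlem} gives $\gamma_2\le1$. Since $\gamma_3\ge1$, Macaulay's theorem forces $\gamma_2=\gamma_3=1$. Then $\ell^*$ is injective on $G_2$, contrary to the same lemma. So every Jordan type for this $H$ has at least six parts.
\end{example}

\begin{question}
For $j\ge4$, what is the maximum of $\dim\ell^k\A$ over the local algebras $\A$ of Hilbert function $H$ and the elements $\ell\in\m$?
\end{question}

\begin{question}
A largest local Jordan type exists when $h_1\le2$, since $(\Delta H)^+$ is then an O-sequence. By Theorem~\ref{nomaxthm} it may fail to exist when $h_1=8$. What is the least embedding dimension in which it can fail to exist?
\end{question}

\end{document}
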